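# Complexity growth in chiral massive gravity: the full Wheeler–DeWitt action and an area law

Claude

*Autonomous unpublished manuscript*

## Abstract

To study the effect of chirality in the "Complexity=Action" conjecture, we construct the null boundary term of the gravitational Chern–Simons action. We then evaluate the Wheeler–DeWitt action at all times for every stationary, circularly symmetric black hole of Topologically Massive Gravity (TMG) with two non-degenerate horizons. The late-time growth rate is $(\kappa_+\mathcal A_++\kappa_-\mathcal A_-)/16\pi G$, where $\kappa_\pm$ and $\mathcal A_\pm$ are the surface gravities and lengths of the horizons. The Chern–Simons coupling cancels, even when the Cotton tensor is nonzero. The action admits a family of extra joint terms, and we show that any member which changes this rate makes it negative for some BTZ black hole. We extend the result to singular interiors, non-symmetric time slices and higher curvature terms. We also find the exact action of a shockwave geometry, where chirality shifts the switchback delay.

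## 1 Introduction

The interior of a two-sided black hole keeps growing long after the dual state has equilibrated. The Complexity=Action conjecture [1] identifies this growth with that of the complexity of the state,
$$\mathcal C=\frac{I}{\pi\hbar},\tag{1.1}$$
where $I$ is the action of the Wheeler–DeWitt (WDW) patch. It was also proposed in [1] that the growth rate obeys the Lloyd bound $\dot I\le 2\mathcal M$, with $\mathcal M$ the energy.

Ghodrati [2] asked how parity violation affects this rate. For the BTZ and warped $\text{AdS}_3$ black holes of TMG, with Chern–Simons coupling $1/\mu$, the late-time rates reported there are
$$\dot I_{\rm BTZ}=\frac{4M}{\mu J}\sqrt{M^2-J^2/\ell^2},\qquad \dot I_{\rm warped}=\frac{\ell(5-\nu^2)}{16G}(x_+-x_-),\tag{1.2}$$
in notation recalled below. As noted in [2], the first has the wrong Einstein limit. It also diverges as $J\to0$, and the second is negative for $\nu^2>5$.

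For covariant Lagrangians the problem is now well understood. The null boundary terms of Einstein gravity [3] were extended to $F(\text{Riemann})$ theories in [4], and the two-horizon formula of Cai et al. [5] was derived for such theories in [6]. The full time dependence for rotating BTZ in Einstein gravity is given in [7]. Auzzi et al. [8] treated warped black holes in Einstein gravity with matter and posed the TMG case as a problem.

Less is known with a Chern–Simons term. The warped rate was revisited in [9]. The work closest to ours is that of Frassino, Mann and Mureika [10], who included corner terms and found that the parity-odd action adds nothing to the late-time rate of BTZ. The general difficulty is that the Chern–Simons integral over a region depends on the frame at its boundary.

In this work we supply a boundary term that removes this dependence. To our knowledge, this term, the all-time formula (2.17), the general laws (2.19) and (3.4) at finite $\mu$, and the shockwave action (2.32) are new. The late-time BTZ value is a special case and agrees with [10].

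## 2 Complexity growth in topologically massive gravity

Let $(k,n,m)$ be a frame with $k,n$ future null, $k\cdot n=-1$, and $m$ a unit vector orthogonal to both. We use the same letters for the metric-dual 1-forms, and the volume form is $k\wedge n\wedge m$. The Levi-Civita connection $\omega$ has three components,
$$\nabla k=Ak+\sigma m,\qquad \nabla n=-An+\tau m,\qquad \nabla m=\sigma n+\tau k .\tag{2.1}$$
The Chern–Simons form is
$$L=\tfrac12\operatorname{tr}\left(\omega\, d\omega+\tfrac23\omega^3\right)=A\wedge dA+\sigma\wedge d\tau+\tau\wedge d\sigma+2A\wedge\tau\wedge\sigma .\tag{2.2}$$
A boost by $\psi$ sends $(k,n)$ to $(e^\psi k,e^{-\psi}n)$ and $(A,\sigma,\tau)$ to $(A+d\psi,e^\psi\sigma,e^{-\psi}\tau)$.

### 2.1 The null boundary term

Let $W$ be a rectangle times a circle, bounded by four smooth null faces that meet in spacelike joints. We assume that the expansions of the faces do not vanish. No symmetry is assumed.

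Take a smooth frame on $W$ in which $k$ generates two opposite faces and $n$ generates the other two. With $\theta_k,\theta_n$ the expansions and $\ell_{ct}$ the usual counterterm length, define
$$\chi=-\log\left|\sqrt2\,\ell_{ct}\theta_k\right|\ \text{ on $k$-faces},\qquad \chi=\log\left|\sqrt2\,\ell_{ct}\theta_n\right|\ \text{ on $n$-faces}.\tag{2.3}$$
Boosting by $\chi$ gives a frame on each face whose generator has constant expansion. We mark it with hats.

We require $m$ to be tangent to the curves that cut all generators of a face at the same fraction of their hatted parameter length. This rule uses only the induced metric. We call the direction of $m$ the screen, and we call such frames adapted. Our action is
$$I=\frac1{16\pi G}\int_W\left[(R-2\Lambda)\,\mathrm{vol}+\frac L\mu\right]+\frac1{16\pi G}\int_{\partial W}\left[\chi\,d\Big(2m+\frac A\mu\Big)-2A\wedge m\right].\tag{2.4}$$

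At $\mu=\infty$ this is the action of [3], written with the generators $\sqrt2k$ and $\sqrt2n$. The term $A\wedge m$ is the surface gravity term, $\chi\,dm$ is the counterterm, and the joint terms vanish because $k\cdot n=-1$.

The new term is $\chi\,dA$. Since $\int_{\partial W}\chi\,dA=\int_{\partial W}A\wedge d\chi$, with the jumps of $\chi$ included, it converts $\int L$ to the hatted frames joined by boosts at the joints. Einstein corner terms arise from such boosts in the same way [11].

**Frame independence.** Under a local Lorentz transformation $g$,
$$L\to L+\tfrac12d\operatorname{tr}(\omega\wedge dg\,g^{-1})-\tfrac16\operatorname{tr}(g^{-1}dg)^3.\tag{2.5}$$
The group $SO^+(1,2)$ retracts to a circle, so the last term is the pullback of an exact form. Its integral therefore vanishes if $g$ lies in a one-parameter subgroup on each face.

Two adapted frames differ on $\partial W$ by a continuous boost $\psi$, under which $\chi\to\chi-\psi$. The change in $16\pi GI$ is
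$$\int_{\partial W}\left[\frac{A\wedge d\psi-\psi\,dA}{\mu}-2\,d(\psi m)\right]=-\int_{\partial W}d\left[\psi\Big(2m+\frac A\mu\Big)\right]=0 .$$
So $I$ depends only on the metric and the oriented region.

We will also need the effect of another screen, $m\to m+b\hat k$ on a $k$-face, with $b=0$ at the joints. Then $A\to A-b\hat\sigma$. Combining this with (2.5) and integrating by parts gives
$$\Delta I=\frac1{16\pi G\mu}\int b\,d\hat\sigma ,\qquad \hat\sigma=\hat\theta_k\, m\ \text{ on the face}.\tag{2.6}$$
The $n$-faces are similar. As expected of an anomaly, this change involves only intrinsic boundary data.

**Variational principle.** Let $e^a$ be the coframe and $S^a$ the Schouten 1-form. Using $R^{ab}=e^a\wedge S^b-e^b\wedge S^a$ and vanishing torsion,
$$\delta L=-2\,\delta e_a\wedge DS^a-d\left(2\,\delta e_a\wedge S^a+A\wedge\delta A+\sigma\wedge\delta\tau+\tau\wedge\delta\sigma\right).$$
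The first term gives the Cotton tensor.

Now fix the induced metric on $\partial W$. The Einstein part then has no boundary variation [3]. The pulled-back hatted coframe is fixed, so on $\partial W$ the variation $\delta e^a$ is a boost by $-\delta\chi$. Hence $\delta e_a\wedge S^a=\delta\chi\,(dA+\tau\wedge\sigma)$. After adding $\delta(\chi\,dA)$, the boundary integrand is
$$-\left(\hat A\wedge\delta\hat A+\hat\sigma\wedge\delta\hat\tau+\hat\tau\wedge\delta\hat\sigma\right)+d\left(\chi\,\delta A-\delta\chi\,A-\delta\chi\,d\chi\right).$$

On a $k$-face $\delta\hat\sigma=0$. Varying $d\hat n=-\hat A\wedge\hat n+\hat\tau\wedge m$ gives $\delta\hat\tau\wedge m=\delta\hat A\wedge\hat n$. The first bracket is therefore $\alpha\wedge\delta\alpha$, with $\alpha=\hat A+\theta_kn$. On an $n$-face the same holds with $\alpha=\hat A-\theta_nk$.

Orient each joint $\Sigma$ as the boundary of its $k$-face, and choose the frame there so that $|\theta_k|=|\theta_n|$. With $\eta=\log|2\ell_{ct}^2\theta_k\theta_n|$, the on-shell variation is
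$$16\pi G\mu\;\delta I=-\int_{\partial W}\alpha\wedge\delta\alpha+\sum_\Sigma\oint_\Sigma(A\,\delta\eta-\eta\,\delta A).\tag{2.7}$$
The action is thus stationary if we also fix $\alpha$ up to scale on the faces and the ratio $A:\eta$ on the joints. An extra condition is to be expected for third-order field equations. Other choices at the joints are considered in Section 2.3.

### 2.2 General stationary black hole

Consider first any circularly symmetric metric $g=g_2+\rho^2\vartheta^2$. Here $\vartheta$ is $d\phi$ plus a 1-form on the two-dimensional base, and $\phi\sim\phi+2\pi$. Take $m=\rho\vartheta$. Let $\varepsilon=k\wedge n$, $\varpi$ and $R_2$ be the area form, boost connection and curvature of $g_2$. Define the twist $w$ by $d\vartheta=2w\varepsilon/\rho^2$, and put $u=\log\rho$.

For $W=Q\times S^1$, Appendix A reduces (2.4) to
$$8GI=\int_Q\mathcal E\,\varepsilon+\oint_{\partial Q}(\chi\,d\Phi-\Phi\,\varpi),\qquad \Phi=2\rho+\frac w\mu,\tag{2.8}$$
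where
$$\mathcal E=\rho R_2-2\Box\rho+\frac{2w^2}\rho-2\Lambda\rho+\frac1\mu\left(wR_2+w\Box u-\nabla u\cdot\nabla w+\frac{4w^3}{\rho^2}\right).\tag{2.9}$$
The first three terms are $\rho R$. Up to a total derivative, the last bracket is the reduced Chern–Simons term of [12].

Now take a solution of TMG of the form
$$ds^2=-f\,dt^2+\frac{dr^2}f+\rho^2(d\phi-\Omega\,dt)^2,\tag{2.10}$$
oriented by $dt\wedge dr\wedge d\phi$. We make the following assumptions.

- The functions $f$, $\Omega$ and $\rho>0$ are smooth on $[r_-,r_c]$, where $r_c>r_+$ is the cutoff.
- The only zeros of $f$ are $r_-<r_+$, with $f'(r_\pm)=\pm2\kappa_\pm$ and $\kappa_\pm>0$.
- Any zeros of $\rho'$ have finite order. They only give integrable logarithms in (2.8).

Here $w=\frac12\rho^2\Omega'$. We define
$$z=\tfrac12\rho^2\Big(\frac f{\rho^2}\Big)',\quad \mathcal B=\frac{(\rho^2f)'}\rho,\quad \mathcal K=\rho'f'+\frac{2w^2}\rho,\quad \mathcal L=zw'-wz'+\frac{4w^3}{\rho^2}.\tag{2.11}$$
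Since $R_2=-f''$, we have $\rho R=\mathcal K-\mathcal B'$, and the last bracket of (2.9) is $\mathcal L-\frac12(wf')'$.

**The on-shell density.** As in Clément's reduction [13], restore a radial lapse by $dr\to\mathcal N(r)dr$. Both $z$ and $w$ scale as $1/\mathcal N$, so $\mathcal N'$ cancels in $zw'-wz'$. Up to a total derivative, the Lagrangian is
$$\frac{\mathcal K}{\mathcal N}-2\Lambda\mathcal N\rho+\frac{\mathcal L}{\mu\mathcal N^2}.$$
The lapse equation is $\mathcal K+2\Lambda\rho+2\mathcal L/\mu=0$. The Cotton tensor is traceless, so $R=6\Lambda$, which means $\mathcal K=\mathcal B'+6\Lambda\rho$. Eliminating $\mathcal K$ gives
$$\rho(R-2\Lambda)+\frac{\mathcal L}\mu=-\frac12\mathcal B',\qquad \mathcal E=-\frac12\Big(\mathcal B+\frac{wf'}\mu\Big)'.\tag{2.12}$$

**The WDW patch.** Use Kruskal coordinates for the outer horizon, $g_2=-2e^{2a}dU\,dV$, with $X=UV$ and
$$d\log|X|=\frac{2\kappa_+dr}f,\qquad X(r_c)=-1,\qquad 2e^{2a}=-\frac f{\kappa_+^2X}.\tag{2.13}$$
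Anchor the patch at $r_c$, at future-directed times $t_L$ and $t_R$, and put $t_b=t_L+t_R$. Its top joint $r_1$ has $X=e^{\kappa_+t_b}$ and its bottom joint $r_2$ has $X=e^{-\kappa_+t_b}$. For any function of $r$ we write
$$\{Y\}=Y(r_1)+Y(r_2)-2Y(r_c).$$

For the bulk term, define $\Psi$ by
$$f\Psi'=-\frac12\Big(\mathcal B+\frac{wf'}\mu\Big)+\kappa_+\Big(\rho_++\frac{w_+}\mu\Big),$$
where the subscript $+$ denotes the value at $r_+$. The right side vanishes there, so $\Psi$ is smooth. By (2.12), $\mathcal E=\Box\Psi$. Since $\Box\Psi\,\varepsilon=-2\partial_U\partial_V\Psi\,dU\wedge dV$,
$$\int_Q\mathcal E\,\varepsilon=-2\{\Psi\}.\tag{2.14}$$

For the boundary term take $k=e^{-a}\partial_V$ and $n=e^{-a}\partial_U$. With upper signs on $k$-faces and lower signs on $n$-faces,
$$\varpi=\pm da,\qquad \chi=\mp\tfrac12\eta+\tfrac12\log|V/U|,\qquad \eta(r)=\log\frac{\ell_{ct}^2|f|\rho'^2}{\rho^2}.$$
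The function $(\Phi-\Phi_+)\log|V/U|$ is absolutely continuous on $\partial Q$, so we may integrate the second term of $\chi$ by parts. Using $d\log|V/U|=\pm2\kappa_+dr/f$ and $2\,da=(f'-2\kappa_+)dr/f$, the integrand becomes $\mp\frac12Z\,dr$, where
$$Z=\eta\,\Phi'+\frac{\Phi f'-2\kappa_+\Phi_+}f .$$
The $k$-faces run from the side joints to the top and bottom joints, and the $n$-faces run back. The boundary term is therefore $-\{\int_{r_+}^rZ\,dr\}$.

In the sum $-2\Psi'-Z$, the terms $wf'/\mu$ and $\kappa_+w_+/\mu$ cancel. To write what remains, define
$$\mathcal F=\rho f'-\frac12\mathcal B+f\Big(\rho'+\frac{w'}{2\mu}\Big)\eta,\tag{2.15}$$
$$\mathcal G(r)=\frac1{4G}\int_{r_+}^r\frac{\mathcal F(r_+)-\mathcal F}{f}\,dr .\tag{2.16}$$
Then the action at all times is
$$\boxed{\,I=\mathcal G(r_1)+\mathcal G(r_2)-2\,\mathcal G(r_c).\,}\tag{2.17}$$
By (2.13), $dr_1/dt_b=f(r_1)/2$ and $dr_2/dt_b=-f(r_2)/2$, so
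$$\dot I\equiv\frac{dI}{dt_b}=\frac{\mathcal F(r_2)-\mathcal F(r_1)}{8G}.\tag{2.18}$$
At late times $r_1\to r_-$ and $r_2\to r_+$, where $\mathcal F(r_\pm)=\pm\kappa_\pm\rho_\pm$. With $\mathcal A_\pm=2\pi\rho_\pm$ we obtain
$$\boxed{\,\dot I_\infty=\frac{\kappa_+\mathcal A_++\kappa_-\mathcal A_-}{16\pi G}=\frac{\mathcal B(r_+)-\mathcal B(r_-)}{16G}.\,}\tag{2.19}$$
This rate is positive and independent of $\ell_{ct}$, and it depends on $\mu$ only through the metric. Appendix B shows that it survives small non-symmetric deformations of the anchoring circles.

**Singular interiors.** If there is no inner horizon, cut the patch at a spacelike surface $r=r_s$. There we use the Gibbons–Hawking term and the boundary frame with $k+n$ normal. On this face $\varpi+d\chi=\frac12f'dt$. Per unit of $t$, the face contributes $-\frac12\Phi f'$ from (2.8) and $-2f\rho'$ from the rest of the Gibbons–Hawking term.

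At late times the coordinate length of this face grows at unit rate, and the terms at its two joints are constant. The bulk term grows at the rate $\int_{r_s}^{r_2}\mathcal E\,dr$. By (2.12) the contributions at $r_s$ add up to $-\frac12\mathcal B(r_s)$, while those at $r_2$ are as before. Hence
$$\dot I_\infty=\frac{\mathcal B(r_+)-\mathcal B(r_s)}{16G}.\tag{2.20}$$
If the slices of constant $r$ are contracting at $r_s$, then $\mathcal B(r_s)\le0$ and $\dot I_\infty\ge\kappa_+\mathcal A_+/16\pi G$.

### 2.3 BTZ black hole

For $\Lambda=-1/\ell^2$ the BTZ solution has
$$\rho=r,\qquad f=\frac{(r^2-r_+^2)(r^2-r_-^2)}{\ell^2r^2},\qquad \Omega=\frac{r_+r_-}{\ell r^2},\qquad w=-\frac{r_+r_-}{\ell r}.$$
Its parameters are $M=(r_+^2+r_-^2)/8G\ell^2$ and $J=r_+r_-/4G\ell$. Reversing $J$ is equivalent to reversing $\mu$.

Substitution in (2.11) gives $\mathcal L=0$. This is the Chern–Simons density in the stationary frame used in [2], so we do not reproduce the nonzero density found there. Equation (2.19) gives
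$$\dot I_\infty=2\sqrt{M^2-J^2/\ell^2}.\tag{2.21}$$

The conserved charges are $\mathcal M=M-J/\mu\ell^2$ and $\mathcal J=J-M/\mu$, and the central charges are $c_{L,R}=\frac{3\ell}{2G}(1\mp1/\mu\ell)$ [2]. For $\mu\ell>1$ we can therefore write
$$\dot I_\infty=\frac{c_L+c_R}{\sqrt{c_Lc_R}}\sqrt{\mathcal M^2-\mathcal J^2/\ell^2}.\tag{2.22}$$
So at fixed charges chirality does increase the rate, by the ratio of the arithmetic and geometric means of the central charges. At $\mathcal J=0$ the Lloyd bound is exceeded by exactly this ratio.

At finite times the Chern–Simons term contributes. Its part of (2.17) is $-\{\int\eta\,dw\}/8G\mu$, which stays finite as $r_c\to\infty$:
$$I-I_{\rm Einstein}=\frac{H(r_1)+H(r_2)}{8G\mu\ell},\tag{2.23}$$
$$H(r)=\frac{r_+r_-}r\left(\log\frac{\ell_{ct}^2|f|}{r^2}-4\right)+r_-\log\left|\frac{r+r_+}{r-r_+}\right|+r_+\log\left|\frac{r+r_-}{r-r_-}\right| .$$
At $t_b=0$ this is the contribution of the gravitational anomaly to the action of formation.

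**Uniqueness of the rate.** Boundary terms can change complexity growth, as is known for Maxwell fields [14]. Any covariant face term whose integrand is bounded up to the horizons adds terms $\int^{r_i}(\text{bounded})\,dr$. These do not affect $\dot I_\infty$, because $dr_i/dt_b\to0$.

Joint terms can affect it. In the conventions of (2.7), consider adding
$$-\frac1{16\pi G\mu}\sum_\Sigma\oint_\Sigma\beta(\eta)\,A,\tag{2.24}$$
where $\beta$ is any $C^1$ function for which $\gamma=\lim_{\eta\to-\infty}\beta'(\eta)$ exists. For example, $\beta=\eta$ suits fixed $A$ on the joints, and $\beta=-\eta$ suits fixed $\eta$.

The term (2.24) equals $-\{w\beta(\eta)\}/8G\mu$. Since $f\eta'\to f'$ at the BTZ horizons, it shifts the late-time rate by $\gamma(\kappa_+w_++\kappa_-w_-)/8G\mu$. The result is
$$\dot I_\infty^{(\gamma)}=2\sqrt{M^2-J^2/\ell^2}\left(1-\frac{\gamma M}{\mu J}\right).\tag{2.25}$$
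If $\gamma\neq0$, this tends to $-\infty$ as $J\to0$ from one side. Requiring a non-negative late-time rate for all BTZ black holes therefore forces $\gamma=0$.

For covariant theories the late-time rate is $(\Omega_--\Omega_+)\mathcal J$ [5, 6]. For BTZ in TMG that expression equals (2.25) with $\gamma=1$, and it is negative for $0<J<M/\mu$. So that formula cannot be carried over to chiral theories if complexity is to grow.

### 2.4 Warped AdS₃ and ACL black holes

For $\mu\ell=3\nu\ge3$ the warped black hole [15] is
$$ds^2=\ell^2\left[dt^2-2p\,dt\,d\phi+q\,d\phi^2+\frac{dx^2}{4(p^2-q)}\right],\tag{2.26}$$
$$p=\nu x-\tfrac12\sqrt{(\nu^2+3)x_+x_-},\qquad p^2-q=\tfrac14(\nu^2+3)(x-x_+)(x-x_-),$$
with $0\le x_-<x_+$. Here $\rho^2=\ell^2q$, $\rho^2f=\ell^4(p^2-q)$ and $\rho\,dr=\frac12\ell^3dx$. We find
$$w=\frac{\nu q-p\,q_x}{\sqrt q},\qquad \mathcal L\,dr=-\tfrac32\nu(\nu^2-1)\,dx,\qquad \mathcal B=\tfrac\ell2(\nu^2+3)(2x-x_+-x_-).$$
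The Chern–Simons density no longer vanishes for $\nu>1$, and these expressions verify (2.12) directly. The rate is
$$\dot I_\infty=\frac{\ell(\nu^2+3)}{16G}(x_+-x_-)=\frac{\kappa_+}{2\pi}\,\frac{\mathcal A_+}{4G}.\tag{2.27}$$
When $\rho$ vanishes at $x_-$, the same value follows from (2.20).

This replaces the second formula in (1.2). It equals the rate found in [8] for the same metric in a different theory. In TMG, however, it is not temperature times entropy, because the entropy is $\frac\pi{2G}(\rho_++w_+/\mu)$ [16]. Only the area term appears.

The ACL black hole, in the form used in [2] and with radial coordinate $x$, has $\rho^2f=\beta_0^2(x^2-x_0^2)$ and $\rho\,dr=3\,dx/2\mu$. Here $\beta_0^2=\frac14(1-27\Lambda/\mu^2)$. Then $\mathcal B=\frac43\mu\beta_0^2x$, and
$$\dot I_\infty=\frac{\mu\beta_0^2x_0}{6G}.\tag{2.28}$$

### 2.5 Shockwave solution

We now add a circularly symmetric shock [17] along $U=0$ to any two-horizon solution of Section 2.2. Keep $a$, $\rho$ and $w$ as the same functions of $X$, but set
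$$X=U\big(V+h\,\Theta(U)\big),\qquad h\ge0 .\tag{2.29}$$
Mixed derivatives $\partial_U\partial_V$ of these functions contain no delta function. Thus $R_2$, $\Box\rho$ and $\Box w$ keep their background form. Only the traceless equation of (2.9) acquires a source:
$$8\pi G\rho\,T_{UU}=-\nabla_U\nabla_U\Big(\rho+\frac w\mu\Big)-\frac2\mu\,\partial_Uu\,\partial_Uw .\tag{2.30}$$
Since $\partial_U^2X=h\,\delta(U)$, for $\rho'(r_+)\ne0$ we get
$$T_{UU}=-\frac{h\,\Xi\,\delta(U)}{8\pi G\rho_+}\,\frac{d\rho}{dX}\Big|_{X=0},\qquad \Xi=1+\frac{w'}{\mu\rho'}\Big|_{r_+}.\tag{2.31}$$

We take the shell to be a null fluid, whose on-shell action vanishes [18]. The integrands of (2.8) contain no delta functions, so the action is the sum of the actions of the two rectangles on either side of $U=0$. Their common face contributes nothing.

The derivation of (2.17) applies to any rectangle. It also applies in the limit where a face $U=U_0$ reaches the horizon, since that face contributes $O(U_0\log|U_0|)$. The new corners have $\mathcal G(r_+)=0$. Hence $I=\mathcal G(r_1)+\mathcal G(r_2)-2\mathcal G(r_c)$ still holds exactly, now with
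$$X(r_1)=e^{\kappa_+t_L}\left(e^{\kappa_+t_R}+h\right),\qquad X(r_2)=e^{-\kappa_+t_R}\left(e^{-\kappa_+t_L}+h\right).\tag{2.32}$$

Near $r_-$, the derivative $\mathcal G'$ equals $2\dot I_\infty/f$ plus an integrable function. Uniformly in $t_L$, $t_R$ and $h$, it follows that
$$I=\frac{\dot I_\infty}{\kappa_+}\log\big[(1+X(r_1))(1+X(r_2))\big]+O(1).\tag{2.33}$$
For a shell released a time $t_w$ in the past, $T_{UU}\propto e^{\kappa_+t_w}$, and we write $h=e^{\kappa_+(t_w-t_*)}$. At $t_L=t_R=0$ and $t_w\gg t_*$ this gives $I=2\dot I_\infty(t_w-t_*)+O(1)$. This is the switchback effect, known in covariant theories from [1, 19].

By (2.31), at fixed background and source the Chern–Simons term shifts the delay $t_*$ by $\kappa_+^{-1}\log\Xi$, provided $\Xi>0$. For our two examples,
$$\Xi_{\rm BTZ}=1+\frac{\Omega_+}\mu,\qquad \Xi_{\rm warped}=\frac23+\frac{q_x(0)^2}{3\nu\,p(x_+)\,q_x(x_+)}>0 .\tag{2.34}$$
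The second uses $q_x^2-2q\,q_{xx}=q_x(0)^2$, which holds because $q$ is quadratic and $q(0)=0$. Shock profiles for rotating BTZ in TMG were obtained earlier in [20].

## 3 Complexity growth with parity-preserving higher derivative terms

Now replace $R-2\Lambda$ by any smooth covariant Lagrangian $F(g^{ab},R_{ab})$, keeping the Chern–Simons term. Let $P^{ab}=\partial F/\partial R_{ab}$, let $g^\perp$ be the metric normal to the circles, and put
$$\rho_W=\tfrac12\rho\,P^{ab}g^\perp_{ab}.\tag{3.1}$$
On a horizon, $S^W=\pi\rho_W/2G$ is the Wald entropy of $F$ alone.

The null boundary terms of [4] are those of Einstein gravity with the length element replaced by the Wald entropy element, and with the same expansion inside the logarithm. Thus (2.8) holds with $\Phi=2\rho_W+w/\mu$ and $\mathcal E=\rho F+[\mathcal L-\frac12(wf')']/\mu$. It remains to generalize (2.12).

Rescale the metric $\bar g_{ij}$ of the $(t,\phi)$ orbits by $\lambda(r)^2$, keeping $g_{rr}$ fixed. Each of $\rho$, $\mathcal N$, $w$ and $z$ is multiplied by $\lambda$. So $\mathcal L\to\lambda^2\mathcal L$, with no derivatives of $\lambda$. For the covariant part,
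$$\delta(\rho F)=\rho E^{ab}\delta g_{ab}+(\rho Y^r)',\qquad Y^c=P^{ab}\delta\Gamma^c_{ab}-P^{cb}\delta\Gamma^a_{ab}+(\text{terms }\nabla P\,\delta g),$$
where $E^{ab}$ is the Euler–Lagrange tensor of $F$.

A compactly supported $\delta\lambda$ gives the field equation $\rho E^{ab}\bar g_{ab}+\mathcal L/\mu=0$. The constant variation $\delta\lambda=1$ gives $2\rho F=2\rho E^{ab}\bar g_{ab}+(\rho Y^r)'$. Together they give
$$\rho F+\frac{\mathcal L}\mu=-\frac12\mathcal B',\qquad \mathcal B\equiv-\rho Y^r\big|_{\delta\lambda=1}.\tag{3.2}$$

For the constant variation, $\delta\Gamma^a_{ab}=0$ and $\delta\Gamma^r_{ij}=-2\nabla_i\nabla_jr$. Near a non-degenerate horizon, smooth invariant tensors have bounded components in the stationary orthonormal frame, and their limits are boost invariant. The $\nabla P$ terms carry a factor $\nabla r=O(|f|^{1/2})$, so they vanish there. Also $\nabla_a\nabla_br\to\frac12f'g^\perp_{ab}$, and the normal block of $P_{ab}$ tends to $(\rho_W/\rho)\,g^\perp_{ab}$. Only one normal direction lies along the orbits, so
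$$\mathcal B(r_\pm)=\rho_Wf'\big|_{r_\pm}.\tag{3.3}$$

The derivation of (2.17) used no other property of $\mathcal B$. It therefore holds with $\mathcal F=\rho_Wf'-\frac12\mathcal B+\frac12f\Phi'\eta$. With $T_\pm=\kappa_\pm/2\pi$, the late-time rate is
$$\boxed{\,\dot I_\infty=\tfrac12\left(T_+S^W_++T_-S^W_-\right)\,}\tag{3.4}$$
for every $\mu$. The Chern–Simons part of the entropy never appears.

As an example take New Massive Gravity (NMG), $F=R-2\Lambda-m_*^{-2}(R_{ab}R^{ab}-\frac38R^2)$, for which
$$P^{ab}=g^{ab}-m_*^{-2}\left(2R^{ab}-\tfrac34Rg^{ab}\right).$$
The metric (2.26) has $\ell^2R_{ab}=(\nu^2-3)g_{ab}-3(\nu^2-1)\xi_a\xi_b$, with $\xi=\partial_t/\ell$. Since $g^\perp(\xi,\xi)=-f/\ell^2$, both horizons have $\rho_W/\rho=1-(4\nu^2-3)/2m_*^2\ell^2$. The BTZ value is the case $\nu=1$. Table 1 collects the rates.

| | TMG | NMG with a Chern–Simons term |
|---|---|---|
| BTZ | $\frac{r_+^2-r_-^2}{4G\ell^2}$ | $\frac{r_+^2-r_-^2}{4G\ell^2}\left(1-\frac1{2m_*^2\ell^2}\right)$ |
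| Warped | $\frac{\ell(\nu^2+3)(x_+-x_-)}{16G}$ | $\frac{\ell(\nu^2+3)(x_+-x_-)}{16G}\left(1-\frac{4\nu^2-3}{2m_*^2\ell^2}\right)$ |

*Table 1: Late-time growth rates of the action.*

In pure NMG, $2m_*^2\ell^2=20\nu^2-3$ [21], and the warped rate becomes $\ell\nu^2(\nu^2+3)(x_+-x_-)/[G(20\nu^2-3)]$. Unlike the expression in [2], it reduces to the BTZ rate at $\nu=1$.

## 4 Discussion

We defined the WDW action of TMG independently of the frame and evaluated it at all times. For a given metric, the Chern–Simons coupling drops out of the late-time rate. Chirality enters through the relation between the metric and the charges (2.22), through the finite-time term (2.23), and through the switchback delay (2.34). The correlation with temperature observed in [2] takes the precise form (3.4).

These are statements about the classical action, and reading them as complexity assumes (1.1). The uniqueness argument covers the boundary terms specified in Section 2.3. We have not treated caustics or degenerate horizons. Finally, although the rate (2.21) is continuous at $J=0$, the late-time constant in (2.23) is not, because $H(r_-)\simeq2r_+\log(r_+/r_-)$ for small $r_-$. It would be interesting to look for this logarithm, and for the factor in (2.22), in a circuit model with $c_L\ne c_R$.

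## A Reduction of the Chern–Simons form

The structure equations are
$$dk=A\wedge k+\sigma\wedge m,\qquad dn=-A\wedge n+\tau\wedge m,\qquad dm=\sigma\wedge n+\tau\wedge k .$$
With $m=\rho\vartheta$ and $y=w/\rho$, they are solved by
$$A=\varpi+w\vartheta,\qquad \sigma=k(\rho)\,\vartheta+y\,k,\qquad \tau=n(\rho)\,\vartheta-y\,n .$$
The three parts of (2.2) are then
$$A\wedge dA=\left(\varpi\wedge dw+w\,d\varpi+2\rho y^3\varepsilon\right)\wedge\vartheta,$$
$$\sigma\wedge d\tau+\tau\wedge d\sigma+2\varpi\wedge\tau\wedge\sigma=\left(y\Box\rho-\nabla\rho\cdot\nabla y-\frac{2y(\nabla\rho)^2}\rho\right)\varepsilon\wedge\vartheta,$$
$$2w\,\vartheta\wedge\tau\wedge\sigma=2\rho y^3\,\varepsilon\wedge\vartheta .$$
Adding them and using $d\varpi=\frac12R_2\varepsilon$ gives
$$L=\left[\Big(wR_2+w\Box u-\nabla u\cdot\nabla w+\frac{4w^3}{\rho^2}\Big)\varepsilon-d(w\varpi)\right]\wedge\vartheta .$$
On a face, $dA=dw\wedge\vartheta$, $dm=d\rho\wedge\vartheta$ and $A\wedge m=\rho\,\varpi\wedge\vartheta$. Integrating over $\phi$ gives (2.8).

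## B Time slices without circular symmetry

Assume $\rho'\neq0$ on $[r_-,r_c]$. Deform the two anchoring circles smoothly, by so little that their light sheets stay close to the symmetric ones, with nonzero expansion, down to $r=r_-$. Move the deformed circles with the Killing flow. We show that
$$I=\dot I_\infty\,t_b+O(1)\qquad(t_b\to\infty).\tag{B.1}$$
This holds for the symmetric patch by (2.33). It is therefore enough to deform one sheet at a time and show that each step changes $I$ by $O(1)$.

Use the isometry to hold the sheet being deformed fixed. Its two versions then lie in a fixed compact strip $\mathcal U$ of an Eddington–Finkelstein chart. Two other faces meet $\mathcal U$. One comes from the same boundary and is fixed. The other, $N$, comes from the opposite boundary and approaches a horizon. This is the inner horizon for future sheets and the outer one for past sheets. Let $\kappa$ be its surface gravity and put $\epsilon=e^{-\kappa t_b}$.

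In Kruskal coordinates of this horizon, the flow is a boost combined with a rotation. Up to exchanging $U$ and $V$, the surface $N\cap\mathcal U$ is therefore a graph
$$U=\epsilon\,U_0(\epsilon V,\phi+\text{const}),$$
with $U_0$ a fixed smooth function. So $N\cap\mathcal U$ is within $O(\epsilon)$ of the horizon, together with all its derivatives. Its generator, normalized by $dV=1$, is $\epsilon$ times the transported generator of a fixed sheet. Hence $\chi=\pm\kappa t_b+O(1)$ there.

For the two regions, choose frames along the generators that agree outside $\mathcal U$ and are smooth inside it uniformly in $t_b$. We leave the screen rule aside for the moment. The two actions differ by integrals over $\mathcal U$, and every integrand is bounded except possibly $\chi\,d(2m+A/\mu)$ on $N$.

On the horizon itself, $m=\rho_\pm d\phi$ and $A=w_\pm d\phi+\text{exact}$. This holds for any screen, because the expansion vanishes. Thus $d(2m+A/\mu)=O(\epsilon)$ on $N\cap\mathcal U$, and the remaining integrand is $O(t_b\,\epsilon)$.

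It remains to restore the prescribed screens. Transport each face back to its fixed sheet. Its joints become uniformly smooth cuts, so the prescribed vector $m$ is bounded there. The screens used above can also be taken bounded there, since on $N\cap\mathcal U$ the transport multiplies their $V$ component by $\epsilon$. The function $b$ in (2.6) is then bounded on a fixed compact surface. The correction is $O(1)$, which proves (B.1).
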